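\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\GammaD}{\Gamma_{\rm D}}
\newcommand{\GammaN}{\Gamma_{\rm N}}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unidirectional diffusion equations]{Maximal regularity and an optimal solvability condition for unidirectional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the unidirectional diffusion equation $\partial_tu=(\Delta u+f)_+$ on a bounded Lipschitz domain with mixed boundary conditions. Akagi and Kimura constructed strong solutions when $f$ lies below a time-independent $L^2$ function. Without any pointwise bound on $f$, we prove a maximal $L^p$-regularity estimate for $\partial_tu$, $(\Delta u)_+$ and the trace norm of $u(t)$ for $2\le p<\infty$. This range is exact in every dimension, and for $p<2$ there may be no solution at all. We also determine which upper bounds on $f$ control $(\Delta u)_-$: all forcing terms $f\le F$ yield strong solutions if and only if the running supremum of $F_+$ in time belongs to $L^p$ in space-time. Otherwise a generic such $f$ yields none. Finally, convergence as $t\to\infty$ is proved under weaker assumptions than before.
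\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Cracks and damage do not heal, so the phase parameters describing them in Damage Mechanics are monotone in time (see, e.g., \cite{TK}). The simplest diffusion equation with this feature is
\begin{equation}\label{eqn}
\partial_tu=(\Delta u+f)_+\quad\mbox{ in }\ Q_T:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is a bounded Lipschitz domain and $f=f(x,t)$ is given. Its solutions diffuse where $\Delta u+f>0$ and stand still elsewhere. A rough profile created in a very short time may therefore be kept forever, and it is not clear how much of the regularity theory for the heat equation survives.

Let us recall what is known. The theory of doubly nonlinear evolution equations due to Barbu \cite{Barbu} and Arai \cite{Arai} gives strong solutions for $f\in W^{1,1}(0,T;L^2(\Omega))$. Akagi and Kimura \cite[Theorem 2.6]{AK} removed the differentiability in time. Under an elliptic regularity assumption, they obtained a solution with $\partial_tu,\Delta u\in L^2(Q_T)$ for $H^2$ initial data and $f\in L^2(Q_T)$, provided that
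\begin{equation}\label{AK}
f(x,t)\le f^*(x)\ \mbox{ a.e.~in }Q_T\quad\mbox{ for some }f^*\in L^2(\Omega).
\end{equation}
Initial data with only a one-sided bound on the Laplacian were treated by Akagi and Efendiev \cite{AE} for an Allen--Cahn equation, and the journal version of \cite{AK} also discusses a partial smoothing effect. Following earlier work of Gianazza and Savar\'e \cite{GS}, Kimura and Negri \cite{KN} proved for the Dirichlet problem that all data $u_0\in H^1_0(\Omega)$, $f\in L^2(Q_T)$ admit a unique weak solution, selected by an energy identity. They also observed that $\Delta u+f$ need not be an $L^2$ function in this generality.

In this paper we decide how far \eqref{AK} can be removed. First, without \eqref{AK} and without elliptic regularity, the maximal $L^p$-regularity estimate of the heat equation holds for \eqref{eqn} for all $2\le p<\infty$, except for the single term $(\Delta u)_-$. It holds for no other $p$. Secondly, we characterize the upper bounds on $f$ which control $(\Delta u)_-$ as well. In particular, \eqref{AK} cannot be dropped from the theorem of \cite{AK}, nor can it be replaced by $f\in L^\infty(0,T;L^2(\Omega))$ (cf.~\cite[Remark 2.7]{AK}), even for $u_0=0$. To our knowledge, the estimate for $p>2$ and these optimality results are new. We do not characterize the individual $f$ which admit a strong solution: the characterization concerns classes defined by an upper bound, and we give a second sufficient condition of a different kind.

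One may read \eqref{eqn} as $\partial_tu=a(\Delta u+f)$ with a measurable coefficient $a\in\{0,1\}$, but the $L^p$ estimate is not a linear phenomenon. Indeed, Dong and Li \cite{DL} showed that for each $p\ne2$ the $W^{1,2}_p$ estimate fails for some measurable, uniformly elliptic coefficient, already when $n=1$. We interpolate instead between the Lipschitz dependence on the data in $L^2$ and the pointwise bound of \cite{AK} for bounded data. This is in the spirit of nonlinear interpolation \cite{Tartar}, and it is carried out by the level-set method of Caffarelli and Peral \cite{CP} (see also \cite{Shen}). Our counterexamples use fast periodic oscillations, a device which also underlies \cite{DL}.

The main results are stated in Section \ref{S:main}. Section \ref{S:ex} treats uniqueness and existence, and Section \ref{S:mr} proves the maximal regularity estimate. The necessity of the upper bound is shown in Section \ref{S:nec}, and the optimality of the range of $p$ in Section \ref{S:range}. The last section concerns the long-time behavior of solutions.

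\bigskip
\noindent{\bf Notation.}
We write $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$ and $a_\pm=(\pm a)\vee0$, so that $a_-\ge0$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The Lebesgue measure and the characteristic function of a set $S$ are $|S|$ and $1_S$. The letter $C$ denotes constants which may change from line to line.

\section{Main results}\label{S:main}

Let $\GammaD$ be a relatively open, possibly empty, subset of $\partial\Omega$ and let $\GammaN:=\partial\Omega\setminus\GammaD$. We consider \eqref{eqn} together with
\begin{equation}\label{bc}
u=0\ \mbox{ on }\GammaD,\qquad\partial_\nu u=0\ \mbox{ on }\GammaN,\qquad u|_{t=0}=u_0.
\end{equation}
Let $V$ be the space of $H^1(\Omega)$ functions whose trace vanishes a.e.~on $\GammaD$. Define $A,B:V\to V'$ and $\phi:V\to\R$ by
$$
\langle Au,v\rangle:=\int_\Omega\nabla u\cdot\nabla v\,\d x,\qquad B:=A+I,\qquad\phi(u):=\frac12\|\nabla u\|^2 .
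$$
Inequalities in $V'$ are tested with nonnegative elements of $V$. For $2\le p<\infty$ set
$$
D_p:=\{z\in V\cap L^p(\Omega)\colon Az\in L^p(\Omega)\},\qquad
V_p:=\{z\in V\colon\|z\|_{V_p}<\infty\},
$$
where
$$
\|z\|_{V_p}:=\Big(\int_0^\infty\|Be^{-sB}z\|_{L^p(\Omega)}^p\,\d s\Big)^{1/p}.
$$
Thus $V_p$ is the usual space of initial data for maximal $L^p$-regularity of the heat equation. We have $D_p\subset V_p$ and $V_2=V$.

\begin{Def}[Weak and strong solutions]\label{D:sol}
Let $u_0\in V$ and $f\in L^2(Q_T)$. A function $u\in W^{1,2}(0,T;L^2(\Omega))\cap C([0,T];V)$ with $u(0)=u_0$ is a \emph{weak solution} of \eqref{eqn}, \eqref{bc} if
\begin{enumerate}[{\rm (W1)}]
\item $\partial_tu\ge0$ a.e.~in $Q_T$, and $\partial_tu+Au\ge f$ in $V'$ for a.e.~$t\in(0,T)${\rm ;}
\item for all $t\in[0,T]$,
$$
\cE_t(u,f):=\phi(u(t))-\phi(u(0))+\int_0^t(\partial_tu-f,\partial_tu)\,\d s\le0.
$$
\end{enumerate}
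It is a \emph{strong solution} if $u\in L^2(0,T;D_2)$ and $\partial_tu=(f-Au)_+$ a.e.~in $Q_T$. A strong solution is \emph{$L^p$-strong} if $\partial_tu,Au\in L^p(Q_T)$.
\end{Def}

Under the elliptic regularity assumption of \cite{AK}, that is, $D_2\subset H^2(\Omega)$, our strong solutions are those of \cite{AK}. We shall not need this assumption. For $\GammaN=\emptyset$, our weak solutions are those of \cite{KN}.

\begin{Th}[Existence and maximal regularity]\label{T:mr}
Let $2\le p<\infty$, $u_0\in V_p$ and $f\in L^p(Q_T)$. Then \eqref{eqn}, \eqref{bc} has a unique weak solution $u$. The distribution $\Delta u$ is a Radon measure in $Q_T$, equation \eqref{eqn} holds as an identity of measures, and
\begin{equation}\label{mr}
\|\partial_tu\|_{L^p(Q_T)}+\|(\Delta u)_+\|_{L^p(Q_T)}+\sup_{0\le t\le T}\|u(t)\|_{V_p}
\le C\big(\|u_0\|_{V_p}+\|f\|_{L^p(Q_T)}\big),
\end{equation}
where $C$ depends only on $\Omega$, $p$ and $T$.
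\end{Th}

For $p=2$ and $\GammaN=\emptyset$, this is due to \cite{KN}. The range of exponents cannot be enlarged, whatever $n$, $\Omega$ and $\GammaD$ are.

\begin{Th}[Optimality of the range]\label{T:range}
\begin{enumerate}[{\rm (i)}]
\item There is a nonnegative $f\in\bigcap_{1\le p<2}L^p(Q_T)$ such that no $u\in L^1_{loc}(Q_T)$ satisfies $\partial_tu\ge0$ and $\partial_tu-\Delta u\ge f$ in the sense of distributions.
\item There is $f\in L^\infty(Q_T)$ such that the solution with $u_0=0$ has $\partial_tu\notin L^\infty(Q_T)$.
\end{enumerate}
\end{Th}

We turn to the term $(\Delta u)_-$. For a measurable $F:Q_T\to(-\infty,\infty]$, define its \emph{running supremum} by
$$
F^\sharp(x,t):=\esssup_{0<s<t}F_+(x,s),\qquad F^\sharp(x,0):=0.
$$

\begin{Th}[Existence of strong solutions]\label{T:strong}
\begin{enumerate}[{\rm (i)}]
\item Let $2\le p<\infty$. Suppose that $f,f^\sharp\in L^p(Q_T)$, that $u_0\in V_p$, and that $Au_0\le m_0$ in $V'$ for some $m_0\in L^p(\Omega)$. Then the weak solution is $L^p$-strong, and
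\begin{equation}\label{pw}
f-\partial_tu\le Au\le m_0\vee f^\sharp\quad\mbox{ a.e.~in }Q_T.
\end{equation}
\item If $u_0\in D_2$ and $f\in W^{1,1}(0,T;L^2(\Omega))+L^2(0,T;V)$, then the weak solution is strong, and $Au\in L^\infty(0,T;L^2(\Omega))$.
\end{enumerate}
\end{Th}

Part (i) with $p=2$ contains \cite[Theorem 2.6]{AK}, and the bound \eqref{pw} is a refinement of the one found there. The next theorem shows that the condition on $f^\sharp$ is exactly the right one.

\begin{Th}[Necessity of the upper bound]\label{T:nec}
Let $2\le p<\infty$ and $u_0\in D_p$. Let $F:Q_T\to(-\infty,\infty]$ be measurable with $F_-\in L^p(Q_T)$, and equip
$$
\cF:=\{f\in L^p(Q_T)\colon f\le F\mbox{ a.e.~in }Q_T\}
$$
with the $L^p$ metric. Then the following are equivalent\/{\rm :}
\begin{enumerate}[{\rm (a)}]
\item $F^\sharp\in L^p(Q_T)${\rm ;}
\item every $f\in\cF$ admits an $L^p$-strong solution of \eqref{eqn}, \eqref{bc} on $[0,T]${\rm ;}
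\item the set of $f\in\cF$ admitting such a solution is not meager in $\cF$.
\end{enumerate}
\end{Th}

\begin{Rem}
Let $p=2$. The choice $F\equiv\infty$ shows that a generic $f\in L^2(Q_T)$ admits no strong solution. For $F=f$, condition (a) is weaker than \eqref{AK}, as $f=(T-t)^{-1/3}$ shows, but it implies \eqref{AK} on every shorter interval. Hence, for solutions on $[0,\infty)$, the theorem says that the condition of Akagi and Kimura, imposed on each bounded interval, is the weakest upper bound which guarantees strong solvability.
\end{Rem}

The failure is not caused by poor integrability of $f$ or by its negative part. Moreover, $V$ cannot be replaced by $H^s_0(\Omega)$ with $s<1$ in Theorem \ref{T:strong} (ii).

\begin{Th}[An explicit counterexample]\label{T:exa}
There is a function $f\ge-1$ such that
$$
f+1\in C([0,T];L^r(\Omega))\cap L^r(0,T;L^\infty(\Omega))\cap L^2(0,T;H^s_0(\Omega))
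$$
for all $1\le r<\infty$ and $0<s<1$, while the weak solution with $u_0=0$ satisfies $\Delta u\notin L^q(Q_T)$ for every $q>1$.
\end{Th}

If $\GammaD\ne\emptyset$, adding $A^{-1}1$ to this solution gives an example with the nonnegative forcing term $f+1$.

Finally, in \cite[Theorem 2.9]{AK} the convergence of $u(t)$ is proved when $f-f_\infty\in L^2(\Omega\times(0,\infty))$ for some $f_\infty\in L^2(\Omega)$ and, in addition, $f\in L^\infty(0,\infty;L^2(\Omega))$ satisfies \eqref{AK}. Either assumption alone is more than enough.

\begin{Th}[Convergence as $t\to\infty$]\label{T:asp}
Let $\GammaD\ne\emptyset$, $u_0\in V$ and $f\in L^2(Q_T)$ for every $T>0$. If $(f-f^*)_+\in L^2(\Omega\times(0,\infty))$ for some $f^*\in L^2(\Omega)$, then the weak solution $u(t)$ converges strongly in $V$ as $t\to\infty$.
\end{Th}

\section{Uniqueness and existence of solutions}\label{S:ex}

We use the following standard facts. The space $V$ is stable under truncation and under multiplication by Lipschitz functions. The resolvent $J_\eps:=(I+\eps A)^{-1}:V'\to V$ preserves order, and $J_\eps$ and $e^{-tA}$ are contractions in every $L^p(\Omega)$ (see \cite{Ouh}). If $u\in W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;D_2)$, then $u\in C([0,T];V)$ and $\frac{\d}{\d t}\phi(u)=(Au,\partial_tu)$ (see \cite[Lemme 3.3]{Bre}). For such $u$ we thus have
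$$
\cE_t(u,f)=\int_0^t(\partial_tu+Au-f,\partial_tu)\,\d s .
$$
Consequently, \emph{the strong solutions are exactly the weak solutions with $Au\in L^2(Q_T)$}.

The next lemma is a quantitative form of the convexity argument used for uniqueness in \cite{KN}, where it is attributed to Gigli. For strong solutions, \eqref{stab} is in \cite{AK}.

\begin{Lem}\label{L:stab}
If $u\in W^{1,2}(0,T;L^2(\Omega))\cap C([0,T];V)$ satisfies {\rm (W1)}, then $\cE_t(u,f)\ge0$ for all $t$. If $u_1,u_2$ are weak solutions with forcing terms $f_1,f_2$, then $y:=u_1-u_2$ satisfies
\begin{equation}\label{stab}
\|\nabla y(t)\|^2+\int_0^t\|\partial_ty\|^2\,\d s\le\|\nabla y(0)\|^2+\int_0^t\|f_1-f_2\|^2\,\d s .
\end{equation}
\end{Lem}

\begin{proof}
Let $t<T$ and $0<h<T-t$. Testing (W1) at time $s$ with $u(s+h)-u(s)\ge0$ and using the convexity of $\phi$, we get
$$
\big(f(s)-\partial_tu(s),u(s+h)-u(s)\big)\le\phi(u(s+h))-\phi(u(s)).
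$$
Integrate over $(0,t)$, divide by $h$ and let $h\to0$. This gives $\cE_t(u,f)\ge0$, and the case $t=T$ follows by continuity.

Since $\cE_t$ is a quadratic form in the pair $(u,f)$,
$$
\cE_t(y,f_1-f_2)=2\cE_t(u_1,f_1)+2\cE_t(u_2,f_2)-\cE_t(u_1+u_2,f_1+f_2).
$$
The pair $(u_1+u_2,f_1+f_2)$ satisfies (W1), so the right-hand side is nonpositive. Young's inequality yields \eqref{stab}.
\end{proof}

In particular, weak solutions are unique and satisfy (W2) with equality. Hence their restrictions to subintervals are again weak solutions.

\begin{Prop}\label{P:strong}
Under the assumptions of Theorem \ref{T:strong} {\rm (i)} with $p=2$, or of Theorem \ref{T:strong} {\rm (ii)}, there is a strong solution with the properties stated there.
\end{Prop}

\begin{proof}
The Yosida approximation $A_\eps:=\eps^{-1}(I-J_\eps)$ is bounded in $L^2(\Omega)$, so the problem
$$
\partial_tu_\eps=(f-A_\eps u_\eps)_+,\qquad u_\eps(0)=u_0
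$$
has a solution in $W^{1,2}(0,T;L^2(\Omega))$. Put $v:=\partial_tu_\eps$ and $w:=A_\eps u_\eps=AJ_\eps u_\eps$. We have $(v+w-f,v)=0$, $(w,u_\eps)=\|\nabla J_\eps u_\eps\|^2+\eps\|w\|^2$ and $(A_\eps u_0,u_0)\le\|\nabla u_0\|^2$. Therefore
\begin{equation}\label{en}
\phi(J_\eps u_\eps(t))+\frac\eps2\|w(t)\|^2+\int_0^t\|v\|^2\,\d s\le\phi(u_0)+\int_0^t(f,v)\,\d s .
\end{equation}
We claim that $w$ is bounded in $L^2(Q_T)$ uniformly in $\eps$.

In case (i), $J_\eps v\ge0$ gives $\partial_tw=A_\eps v\le\eps^{-1}(f-w)_+$, and $w(0)=J_\eps Au_0\le J_\eps m_0$. For a.e.~$x$ and every $t$, the absolutely continuous function $w(x,\cdot)$ thus has nonpositive derivative a.e.~on the part of $(0,t)$ where it exceeds $f^\sharp(x,t)$. Hence
$$
f-v\le w\le(J_\eps m_0)\vee f^\sharp,
$$
and the claim follows from \eqref{en}.

In case (ii), write $f=f_1+f_2$ with $f_1\in W^{1,1}(0,T;L^2(\Omega))$ and $f_2\in L^2(0,T;V)$. Put $y:=f_1-w$ and $\rho:=(f-w)_-$, so that $y=v-f_2-\rho$. Since $v\rho=0$, we have $(A_\eps v,\rho)=-\eps^{-1}(J_\eps v,\rho)\le0$. Consequently,
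\begin{align*}
\frac12\frac{\d}{\d t}\|y\|^2&=(\partial_tf_1,y)-(A_\eps v,v)+(A_\eps v,f_2)+(A_\eps v,\rho)\\
&\le\|\partial_tf_1\|\,\|y\|+\frac14\|\nabla f_2\|^2 .
\end{align*}
As $\|y(0)\|\le\|f_1(0)\|+\|Au_0\|$, we conclude that $w$ is bounded in $L^\infty(0,T;L^2(\Omega))$.

Along a sequence $\eps\to0$, we now have $u_\eps\to u$ weakly in $W^{1,2}(0,T;L^2(\Omega))$. By \eqref{en}, $J_\eps u_\eps(t)=u_\eps(t)-\eps w(t)\to u(t)$ weakly in $V$ for every $t$. Moreover, $w\to Au$ weakly in $L^2(Q_T)$. The inequalities $v\ge0$, $v+w\ge f$ and \eqref{en} pass to the limit and give (W1) and (W2). So $u$ is a strong solution, and it inherits the bounds on $w$.
\end{proof}

\begin{Prop}\label{P:weak}
For all $u_0\in V$ and $f\in L^2(Q_T)$ there is a unique weak solution. It satisfies \eqref{eqn} in the sense of Radon measures in $Q_T$.
\end{Prop}

\begin{proof}
Approximate $u_0$ in $V$ by elements of $D_2$, and $f$ in $L^2(Q_T)$ by bounded functions. By \eqref{stab}, the corresponding strong solutions converge in $W^{1,2}(0,T;L^2(\Omega))\cap C([0,T];V)$. The limit $u$ is a weak solution.

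By (W1), $g:=\partial_tu+Au-f$ defines a nonnegative Radon measure in $Q_T$. Let $g_a$ be the density of its absolutely continuous part, and put $\theta:=g_a\wedge\partial_tu\in L^2(Q_T)$. For a.e.~$t$ we have $g(t)\ge0$ in $V'$ and $g(t)\ge\theta(t)$ as distributions in $\Omega$. Hence, for $0\le\varphi\in V$ and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$,
$$
\langle g(t),\varphi\rangle\ge\langle g(t),\zeta\varphi\rangle\ge(\theta(t),\zeta\varphi).
$$
Letting $\zeta\uparrow1$, we see that the pair $(u,f+\theta)$ satisfies (W1). By Lemma \ref{L:stab},
$$
0\le\cE_T(u,f+\theta)=-\iint_{Q_T}\theta\,\partial_tu ,
$$
so $\theta=0$. Thus $\Delta u+f=\partial_tu-g$ is the Jordan decomposition of $\Delta u+f$.
\end{proof}

\section{Maximal regularity}\label{S:mr}

We shall compare $u$ with the solutions for data truncated at an arbitrary height $\lambda$. The first lemma truncates the initial datum by means of an obstacle problem. Decompositions of this kind are known under the name of partial balayage (see, e.g., \cite{SS}), and the $L^1$ bound in the proof is of Brezis--Strauss type \cite{BS}.

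\begin{Lem}\label{L:trunc}
Let $u_0\in V$, $k(s):=Be^{-sB}u_0$ and $\lambda>0$. There is $z_\lambda\in D_2$ such that $|Az_\lambda|\le2\lambda$ a.e.~in $\Omega$ and
$$
\|u_0-z_\lambda\|_V^2\le8\int_0^\infty\!\!\int_\Omega k^2\,1_{\{|k|>\lambda\}}\,\d x\,\d s .
$$
\end{Lem}

\begin{proof}
Give $V$ the inner product $\langle B\,\cdot\,,\cdot\rangle$, and let $\Pi$ be the projection onto the closed convex set $\mathcal C:=\{z\in D_2\colon|Bz|\le\lambda\}$. Each $z\in\mathcal C$ satisfies $|z|\le\lambda$, and so $|Az|\le2\lambda$.

Fix $s>0$ and put $U:=e^{-sB}u_0$, $z:=\Pi U$ and $y:=U-z$, so that $By=k-Bz$. The variational inequality for $\Pi$ reads $(y,\beta-Bz)\le0$ for all measurable $\beta$ with $|\beta|\le\lambda$. Hence $Bz=\lambda\sign y$ a.e.~on $\{y\ne0\}$, and therefore
$$
(\sign y)By\le(|k|-\lambda)_+\quad\mbox{ a.e.~in }\Omega,
$$
where $\sign0=0$. Testing $By$ with Lipschitz approximations of $\sign y$ gives $\int_\Omega(\sign y)By\,\d x\ge0$. Also $By=0$ a.e.~on $\{y=0\}$, because $y\in H^2_{loc}(\Omega)$. It follows that $\|By\|_{L^1(\Omega)}\le2\int_\Omega(|k|-\lambda)_+\,\d x$. Since $|By|\le2|k|$ on $\{|k|>\lambda\}$, we obtain
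$$
(By,k)\le\lambda\|By\|_{L^1(\Omega)}+2\int_{\{|k|>\lambda\}}k^2\,\d x\le4\int_{\{|k|>\lambda\}}k^2\,\d x .
$$
The function $\frac12\dist_V(\cdot,\mathcal C)^2$ is of class $C^1$ with gradient $I-\Pi$, so
$$
-\frac{\d}{\d s}\,\frac12\dist_V(e^{-sB}u_0,\mathcal C)^2=(By,k).
$$
Integrate over $(0,\infty)$ and use $e^{-sB}u_0\to0\in\mathcal C$. The assertion follows with $z_\lambda:=\Pi u_0$.
\end{proof}

The second lemma concerns only the heat equation.

\begin{Lem}\label{L:real}
Let $2<p<\infty$, $S>0$ and $v\in L^2(Q_S)$, and let $E:(0,\infty)\to[0,\infty)$ be measurable. Suppose that for every $\lambda>0$ there is $U_\lambda\in W^{1,2}(0,S;L^2(\Omega))\cap L^2(0,S;D_2)$ with
$$
U_\lambda(0)=0,\qquad|\partial_tU_\lambda+AU_\lambda|\le4\lambda,\qquad\|v-\partial_tU_\lambda\|_{L^2(Q_S)}^2\le E(\lambda).
$$
Then, with $C$ depending only on $\Omega$ and $p$,
$$
\|v\|_{L^p(Q_S)}^p\le C\Big(\|v\|_{L^2(Q_S)}^p+\int_0^\infty\lambda^{p-3}E(\lambda)\,\d\lambda\Big).
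$$
\end{Lem}

\begin{proof}
Functions on $Q_S$, including time derivatives, are extended by zero to $\R^{n+1}$. A \emph{cube} $P$ is a dyadic parabolic cube, with spatial side $r=2^j$ and duration $r^2$. Let $\hat P$ be its parent, and let $P^*$ be the union of $P$ and its neighbors of the same size. Write $[g]_G$ for the mean of $g$ over a set $G$, and set
$$
\cM g(\xi):=\sup_{P\ni\xi}\,[\,|g|\,]_{P^*}.
$$
Then $|g|\le\cM g$ a.e., and $\cM$ is of weak type $(1,1)$.

We use the De Giorgi--Moser estimate in the following form. Let $r\le1$, and let $W\in W^{1,2}(0,S;L^2(\Omega))\cap L^2(0,S;D_2)$ satisfy $W(0)=0$ and $\partial_tW+AW=0$ a.e.~in $\hat P^*\cap Q_S$. Then
\begin{equation}\label{moser}
\|\partial_tW\|_{L^\infty(P^*)}^2\le C(\Omega)\,[\,|\partial_tW|^2\,]_{\hat P^*}.
\end{equation}
Indeed, $\hat P^*$ contains a parabolic $r$-neighborhood of $P^*$, and the backward difference quotients $\tilde W$ of $W$ in time solve the same equation in a slightly smaller cylinder. The usual iteration (see \cite[Chap.~III, \S8]{LSU}) applies to them up to the boundary. It uses only the Sobolev inequality in $\Omega$ and test functions $\zeta^2(\pm\tilde W-c)_+$ with a cut-off $\zeta$ and $c\ge0$, and these belong to $V$. Letting the time step tend to zero gives \eqref{moser}.

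Assume $v\ne0$ and put $\mu(\lambda):=|\{\cM(v^2)>\lambda^2\}|$. Fix $\eps\in(0,1)$ and $\lambda\ge\|v\|_{L^2(Q_S)}$. The set $\{\cM(v^2)>\lambda^2\}$ is the disjoint union of the maximal cubes $P$ with $[v^2]_{P^*}>\lambda^2$. These have $r<1$ and $[v^2]_{\hat P^*}\le\lambda^2$. Put
$$
U:=U_{\eps\lambda},\qquad e:=v-\partial_tU,\qquad h:=\partial_tU+AU .
$$
Call such a cube \emph{bad} if $[e^2]_{\hat P^*}>\eps^2\lambda^2$. Bad cubes lie in $\{\cM(e^2)>\eps^2\lambda^2\}$, so their total measure is at most $C(\eps\lambda)^{-2}E(\eps\lambda)$.

Let $P$ be one of the remaining cubes. Write $U=Y+W$, where $\partial_tY+AY=h1_{\hat P^*}$ and $Y(0)=0$. The energy estimate for $Y$ gives
$$
\|\partial_tY\|_{L^2(Q_S)}^2\le16\eps^2\lambda^2|\hat P^*| .
$$
Since $v-\partial_tW=e+\partial_tY$, we deduce that
\begin{equation}\label{close}
[\,|v-\partial_tW|^2\,]_{\hat P^*}\le34\eps^2\lambda^2 .
\end{equation}
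By \eqref{moser}, $|\partial_tW|^2\le C_1\lambda^2$ on $P^*$, where $C_1$ depends only on $\Omega$. Set $K^2:=2C_1+2$. If $\xi\in P$ and $\cM(v^2)(\xi)>K^2\lambda^2$, then by the maximality of $P$ there is a cube $P'\subset P$ containing $\xi$ with $[v^2]_{P'^*}>K^2\lambda^2$. As $P'^*\subset P^*$, this forces
$$
\cM\big(|v-\partial_tW|^21_{P^*}\big)(\xi)>\lambda^2 .
$$
By \eqref{close}, such points $\xi$ form a set of measure at most $C\eps^2|P|$. Summing over all cubes, we arrive at
$$
\mu(K\lambda)\le C_2\eps^2\mu(\lambda)+C(\eps\lambda)^{-2}E(\eps\lambda)\qquad\mbox{ for }\ \lambda\ge\|v\|_{L^2(Q_S)},
$$
with $C_2$ independent of $\eps$. For all $\lambda>0$ we also have $\mu(\lambda)\le C\lambda^{-2}\|v\|^2_{L^2(Q_S)}$, which we use for the smaller values of $\lambda$. Choose $\eps$ with $C_2\eps^2K^p\le1/2$, multiply by $\lambda^{p-1}$ and integrate over $(0,\Lambda)$. The finite term $\int_0^\Lambda\lambda^{p-1}\mu(\lambda)\,\d\lambda$ on the right can be absorbed. Letting $\Lambda\to\infty$ completes the proof.
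\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mr}]
By Proposition \ref{P:weak}, only \eqref{mr} remains to be proved. Since $(\Delta u)_+\le\partial_tu+f_-$, it suffices to bound the first and third terms. For $p=2$ this is \eqref{stab} with $u_2=0$, so let $p>2$.

For $z\in V_p$, the functions $s\mapsto e^s\|Be^{-sB}z\|_{L^p(\Omega)}$ and $s\mapsto\|Ae^{-sA}z\|_{L^p(\Omega)}$ are nonincreasing. Moreover, $z=\int_0^\infty Be^{-sB}z\,\d s$ and $\|z\|_V^2=2\|z\|_{V_2}^2$. Hence
\begin{equation}\label{Vp}
\|z\|_{L^p(\Omega)}+\|z\|_V\le C\|z\|_{V_p},\qquad
\|z\|_{V_p}\le C\big(\|z\|_{L^p(\Omega)}+\|Ae^{-\cdot A}z\|_{L^p(Q_1)}\big).
\end{equation}
The second inequality holds for every $z\in V$ for which its right-hand side is finite.

Take $k$ and $z_\lambda$ from Lemma \ref{L:trunc}, and put $f_\lambda:=(-\lambda)\vee(f\wedge\lambda)$. By Proposition \ref{P:strong}, the solution $u_\lambda$ with data $z_\lambda,f_\lambda$ is strong and satisfies $Au_\lambda\le2\lambda$. The equation therefore gives
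\begin{equation}\label{hbd}
\partial_tu_\lambda+Au_\lambda=f_\lambda\vee Au_\lambda\in[-\lambda,2\lambda].
\end{equation}
Fix $t_0\in[0,T]$ and let $S:=t_0+1$. On $(t_0,S)$, replace $u$ and $u_\lambda$ by the heat flows $e^{-(t-t_0)A}u(t_0)$ and $e^{-(t-t_0)A}u_\lambda(t_0)$. Then put $v:=\partial_tu$ and $U_\lambda:=u_\lambda-z_\lambda$ on $Q_S$. By \eqref{hbd}, $|\partial_tU_\lambda+AU_\lambda|\le4\lambda$ in $Q_S$. Using \eqref{stab} and $\int_0^\infty\|Ae^{-sA}y\|^2\,\d s\le\phi(y)$, we find that
\begin{align*}
\|v-\partial_tU_\lambda\|^2_{L^2(Q_S)}&\le\|\nabla(u_0-z_\lambda)\|^2+\|f-f_\lambda\|_{L^2(Q_T)}^2\\
&\le8\iint_{\{|k|>\lambda\}}k^2+\iint_{\{|f|>\lambda\}}f^2=:E(\lambda).
\end{align*}
In the same way, $\|v\|^2_{L^2(Q_S)}\le\|\nabla u_0\|^2+\|f\|^2_{L^2(Q_T)}$. By Fubini's theorem,
$$
\int_0^\infty\lambda^{p-3}E(\lambda)\,\d\lambda=\frac{8\|u_0\|_{V_p}^p+\|f\|_{L^p(Q_T)}^p}{p-2}.
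$$
Thus Lemma \ref{L:real} bounds both $\|\partial_tu\|_{L^p(Q_{t_0})}$ and $\|Ae^{-\cdot A}u(t_0)\|_{L^p(Q_1)}$ by the right-hand side of \eqref{mr}. The same bound for $\|u(t_0)\|_{L^p(\Omega)}$ follows by integration in time, and \eqref{Vp} yields \eqref{mr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strong}]
By Proposition \ref{P:strong}, it only remains to note that in case (i) the bounds \eqref{pw} and \eqref{mr} give $\partial_tu,Au\in L^p(Q_T)$.
\end{proof}

\section{Necessity of the upper bound}\label{S:nec}

The idea is to imprint a fine corrugation on $u$ in a very short time. Keeping it afterwards requires a forcing term only as large as $(\Delta u)_+$, while $(\Delta u)_-$ can be much larger.

For $0<\eta<1$, fix a smooth $1$-periodic function $\kappa$ with mean zero such that $-\eta\le\kappa\le1$ and $\kappa=1$ on an interval of length $\eta/2$. Let $\psi$ be the periodic solution of $-\psi''=\kappa$ with $\min\psi=0$. Then $|\psi'|\le\eta$, so $0\le\psi\le1/2$. For $\varphi\in C_c^\infty(\Omega)$ we have, uniformly in $\Omega$,
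\begin{equation}\label{corr}
A\big(\delta^2\psi(x_1/\delta)\varphi\big)=\kappa(x_1/\delta)\varphi+O(\delta)\quad\mbox{ as }\ \delta\to0 .
\end{equation}
Fix also a smooth function $\ell$ with $\ell=0$ on $(-\infty,0]$, $\ell=1$ on $[1,\infty)$ and $0\le\ell'\le2$. We begin with the explicit example.

\begin{proof}[Proof of Theorem \ref{T:exa}]
For $k\ge2$, take disjoint open boxes $R_k\subset\Omega$ with $|R_k|=c/(k\log^2k)$, for instance parallel slices of a fixed cube. Put $K_k:=e^{\sqrt{\log k}}$. Then
\begin{equation}\label{Kk}
K_k^r|R_k|\to0\ \mbox{ for all }r<\infty,\qquad\sum_kK_k^{q-1}|R_k|=\infty\ \mbox{ for all }q>1.
\end{equation}
Let $\varphi_k\in C_c^\infty(R_k)$ satisfy $0\le\varphi_k\le1$ and $\varphi_k=1$ on a box of volume $|R_k|/2$. Let $\psi_k$ correspond to $\eta_k:=1/(2K_k)$, and let $t_k>0$ increase strictly to $T/2$. For small $\delta_k\le2^{-k}$ define
$$
u_k:=K_k\delta_k^2\,\psi_k(x_1/\delta_k)\,\varphi_k(x)\,\ell\big((t-t_k)/\delta_k^2\big).
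$$
Then $0\le\partial_tu_k\le K_k$. By \eqref{corr}, if $\delta_k$ is small enough, then $-1\le Au_k\le2K_k$. Moreover, for $t>T/2$ we have $Au_k\ge K_k/2$ on a subset of $R_k$ of measure at least $\eta_k|R_k|/8$.

Choose $\tilde\varphi_k\in C_c^\infty(R_k)$ and $\tilde\ell\in C_c^\infty(-1,2)$ with values in $[0,1]$, equal to $1$ on the support of $\varphi_k$ and on $[0,1]$, respectively. Set
$$
\zeta_k:=\tilde\varphi_k(x)\,\tilde\ell\big((t-t_k)/\delta_k^2\big),\qquad f_k:=\zeta_k(\partial_tu_k+Au_k+1),\qquad f:=-1+\sum_kf_k .
$$
For small $\delta_k$, the $f_k$ have disjoint supports in time, contained in $(0,T/2)$. Also $0\le f_k\le4K_k$ and $\|f_k(t)\|_{H^1_0(\Omega)}\le C_k/\delta_k$, with $C_k$ independent of $\delta_k$. Interpolation gives $\|f_k\|_{L^2(0,T;H_0^s(\Omega))}\le C_k'\delta_k^{1-s}$. We finally require $C_k'\delta_k^{1/k}\le2^{-k}$. Together with \eqref{Kk} and $\sum_kK_k^r\delta_k^2<\infty$, this shows that $f+1$ belongs to all the spaces in the statement.

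Since $\zeta_k=1$ wherever $\partial_tu_k\ne0$, and $1+Au_k\ge0$, we have $(f_k-1-Au_k)_+=\partial_tu_k$. Thus $\sum_{k\le N}u_k$ is the strong solution with forcing term $-1+\sum_{k\le N}f_k$. By \eqref{stab}, the weak solution for $f$ is $u=\sum_ku_k$. It coincides with $u_k$ in $R_k$, and for $t>T/2$ and $q>1$,
$$
\sum_k\int_{R_k}|\Delta u|^q\,\d x\ge c_q\sum_kK_k^{q-1}|R_k|=\infty.\qedhere
$$
\end{proof}

For a general upper bound $F$, many corrugations have to be superposed, at times adapted to $F$. In the next lemma and its proof, $\|\cdot\|_p$ is the norm of $L^p(\Omega\times I)$.

\begin{Lem}\label{L:key}
Let $p$ and $F$ be as in Theorem \ref{T:nec}, and let $I=(a,b)\subset(0,T)$. Suppose that
$$
M(x,t):=\esssup_{a<s<t}F_+(x,s)\ \mbox{ does not belong to }L^p(\Omega\times I).
$$
Let $U\in V$ satisfy $AU\in L^p(\Omega)$, and put $\gamma:=|I|^{1/p}\|AU\|_{L^p(\Omega)}$. Then for all $\eps,R>0$ there is $f\le F$ on $\Omega\times I$ with
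$$
\|f\|_p\le\|F_-\|_p+\gamma+\eps
$$
such that the weak solution on $I$ with $u(a)=U$ satisfies $\|Au\|_p>R$, the value $\infty$ being allowed.
\end{Lem}

\begin{proof}
Since $p>1$, we can fix $\Lambda>\eps$ so large that $\eta:=\eps/\Lambda$ satisfies
\begin{equation}\label{Lam}
(\eta/4)^{1/p}(\Lambda/2-\gamma)>R+1 .
\end{equation}
Let $\kappa,\psi$ correspond to this $\eta$.

\emph{Step 1. Choice of the times.} For $K>0$ put
$$
F_K:=F\wedge(|AU|+K)\in L^2(\Omega\times I),\qquad G:=(F_K-|AU|)_+\in[0,K].
$$
As $K\to\infty$, the function $\bar G(x,t):=\esssup_{a<s<t}G(x,s)$ increases to a limit which is at least $M-|AU|$. So we can fix $K$ with $\|\bar G\|_p>\Lambda$.

Let $\mathcal L$ be the set of $s\in I$ such that
\begin{equation}\label{Leb}
\frac1h\int_s^{s+h}\|F_K(t)-F_K(s)\|^2\,\d t\to0\quad\mbox{ as }\ h\downarrow0 .
\end{equation}
It has full measure in $I$. Choose $s_i\in\mathcal L$ such that the points $(s_i,G(s_i))$ are dense in $\{(s,G(s))\colon s\in\mathcal L\}\subset\R\times L^2(\Omega)$. If $s\in\mathcal L$ and $s<t$, then $G(s)\le\sup_{s_i<t}G(s_i)$ a.e.~in $\Omega$. By Fubini's theorem, $\bar G(t)$ obeys the same bound. By monotone convergence, there are $t_1<\dots<t_N$ in $\mathcal L$ and $\theta\in(0,1]$ such that the functions
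$$
m_j:=\theta\max_{i\le j}G(t_i),\qquad d_j:=m_j-m_{j-1}\ge0,\qquad m:=\sum_{j=1}^Nd_j(x)1_{\{t>t_j\}},
$$
where $m_0:=0$, satisfy $\|m\|_p=\Lambda$. On $\Omega_j:=\{d_j>0\}$ we have $0<m_j\le G(t_j)$, and hence
\begin{equation}\label{room}
|AU|+m_j\le F_K(t_j)\quad\mbox{ a.e.~in }\Omega_j .
\end{equation}

\emph{Step 2. Smoothing.} Choose $\tilde d_j\in C_c^\infty(\Omega)$ with $0\le\tilde d_j\le K$ such that $\|\tilde d_j-d_j\|_{L^p(\Omega)}$ and $|\{\tilde d_j>0\}\setminus\Omega_j|$ are small. This is possible by mollifying the restriction of $d_j$ to a large compact subset of $\Omega_j$. Put $\tilde m_j:=\sum_{i\le j}\tilde d_i$ and $\tilde m:=\sum_j\tilde d_j1_{\{t>t_j\}}\le NK$. By \eqref{room}, we can make both $|\,\|\tilde m\|_p-\Lambda\,|$ and
$$
\sigma^2:=\sum_{j=1}^N\int_{\{\tilde d_j>0\}}\big(|AU|+\tilde m_j-F_K(t_j)\big)_+^2\,\d x
$$
arbitrarily small, while $\eta$, $K$ and $N$ stay fixed.

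\emph{Step 3. The forcing term.} Let $\delta>0$ be so small that the intervals $I_j:=(t_j,t_j+\delta^2)$ are disjoint and lie in $I$. Define
$$
\hat u:=U+\frac{\delta^2}2\,\psi(x_1/\delta)\sum_{j=1}^N\tilde d_j(x)\,\ell\big((t-t_j)/\delta^2\big).
$$
Then $0\le\partial_t\hat u\le\tilde d_j/2$ on $\Omega\times I_j$, and $\partial_t\hat u=0$ outside $Z:=\bigcup_j\{\tilde d_j>0\}\times I_j$. By \eqref{corr},
\begin{equation}\label{Ahat}
A\hat u=AU+\tfrac12\kappa(x_1/\delta)\,\tilde m^\delta+O(\delta),
\end{equation}
where $0\le\tilde m^\delta\le\tilde m$, and $\tilde m^\delta=\tilde m$ for $t\notin\bigcup_jI_j$. Set
$$
\hat f:=\begin{cases}\partial_t\hat u+A\hat u&\mbox{in }Z,\\ \min\{A\hat u,F,0\}&\mbox{outside }Z,\end{cases}
\qquad f:=\hat f\wedge F .
$$
Then $\hat u$ is the strong solution with forcing term $\hat f$ and $\hat u(a)=U$.

Outside $Z$ we have $|f|\le F_-+|AU|+\frac\eta2\tilde m+O(\delta)$. In $Z$ we have $|f|\le F_-+|AU|+C$, and $|Z|\to0$ as $\delta\to0$. Therefore
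\begin{equation}\label{cost}
\limsup_{\delta\to0}\|f\|_p\le\|F_-\|_p+\gamma+\tfrac\eta2\|\tilde m\|_p .
\end{equation}
Moreover, $f=\hat f$ outside $Z$, while on $\{\tilde d_j>0\}\times I_j$,
$$
0\le\hat f-f\le\big(|AU|+\tilde m_j+O(\delta)-F_K\big)_+ .
$$
Thus \eqref{Leb} gives $\|f-\hat f\|_2\le(\sigma+o(1))\delta$. By \eqref{stab}, the weak solution $u$ with forcing term $f$ and $u(a)=U$ satisfies
\begin{equation}\label{err}
\sup_{t\in I}\|\nabla(u-\hat u)(t)\|\le(\sigma+o(1))\delta .
\end{equation}

\emph{Step 4. The lower bound.} Take a smooth $1$-periodic function $\omega$ with $0\le\omega\le1$, supported in $\{\kappa=1\}$ and with mean $\bar\omega\ge\eta/4$. Put $\Theta:=\tilde m^{p-1}\omega(x_1/\delta)$. Then $\Theta(t)\in V$, and
$$
\limsup_{\delta\to0}\ \delta\int_I\|\nabla\Theta\|\,\d t\le C_*,
$$
where $C_*$ depends on $\omega,N,K,p,\Omega,T$ but not on the choice of the $\tilde d_j$. By \eqref{Ahat} and the Riemann--Lebesgue lemma,
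$$
\lim_{\delta\to0}\iint(A\hat u)\,\Theta=\bar\omega\iint\big(AU+\tfrac12\tilde m\big)\tilde m^{p-1}
\ge\bar\omega\|\tilde m\|_p^{p-1}\big(\tfrac12\|\tilde m\|_p-\gamma\big).
$$
Similarly, $\limsup_{\delta\to0}\|\Theta\|_{p'}\le\bar\omega^{1/p'}\|\tilde m\|_p^{p-1}$ with $p'=p/(p-1)$. By \eqref{err}, replacing $\hat u$ by $u$ changes $\int_I\langle A\hat u,\Theta\rangle\,\d t$ by at most $C_*\sigma+o(1)$. For $\sigma$ small and $\|\tilde m\|_p$ close to $\Lambda$, H\"older's inequality thus gives
$$
\liminf_{\delta\to0}\|Au\|_p\ge\bar\omega^{1/p}\big(\tfrac12\|\tilde m\|_p-\gamma\big)-\frac{C_*\sigma}{\bar\omega^{1/p'}\|\tilde m\|_p^{p-1}} .
$$
By \eqref{Lam}, we can choose the $\tilde d_j$ in Step 2 so that the right-hand side exceeds $R$ and $\frac\eta2\|\tilde m\|_p<\eps$. In view of \eqref{cost}, any sufficiently small $\delta$ then gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nec}]
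Theorem \ref{T:strong} (i) shows that (a) implies (b). Since $\cF$ is a nonempty complete metric space, (b) implies (c) by Baire's theorem. Suppose that (a) fails. For $R>0$, let $\cF_R$ be the set of $f\in\cF$ whose weak solution satisfies $\|Au\|_{L^p(Q_T)}\le R$. By \eqref{stab} and weak lower semicontinuity, $\cF_R$ is closed. To show that (c) fails, it suffices to prove that $\cF_R$ has empty interior.

Let $f_0\in\cF_R$ have the solution $u^0$, and let $\eps>0$. Put
$$
T^*:=\sup\{t\in[0,T]\colon F^\sharp\in L^p(Q_t)\}.
$$
If $T^*=0$, take $a:=0$ and a small $b>0$. If $T^*>0$, the integrability of $\|Au^0(t)\|_{L^p(\Omega)}^p$ provides times $a<T^*$, arbitrarily close to $T^*$, for which $(T^*-a)\|Au^0(a)\|^p_{L^p(\Omega)}$ is arbitrarily small. Take such a time and $b:=T\wedge(2T^*-a)$. In both cases we can arrange that $I:=(a,b)$ and $U:=u^0(a)$ satisfy
$$
\|f_0\|_{L^p(\Omega\times I)}+\|F_-\|_{L^p(\Omega\times I)}+|I|^{1/p}\|AU\|_{L^p(\Omega)}<\eps .
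$$

Either $b>T^*$ or $b=T$, so $F^\sharp\notin L^p(Q_b)$. On the other hand, $F^\sharp(\cdot,a)\in L^p(\Omega)$, because $F^\sharp$ is nondecreasing in $t$ and either $a<T^*$ or $a=0$. Since $F^\sharp\le F^\sharp(\cdot,a)\vee M$ on $\Omega\times I$, the function $M$ of Lemma \ref{L:key} does not belong to $L^p(\Omega\times I)$.

Replace $f_0$ on $\Omega\times I$ by the function given by that lemma. The result is an element of $\cF$ within distance $2\eps$ of $f_0$. By uniqueness, its solution equals $u^0$ on $[0,a]$ and equals the solution of the lemma on $I$. Hence it does not belong to $\cF_R$.
\end{proof}

\section{Optimality of the range of exponents}\label{S:range}

\begin{proof}[Proof of Theorem \ref{T:range}]
We may assume that $0\in\Omega$.

(i) For $\lambda=2^j$, $j\ge2$, choose a smooth $\lambda^{-2}$-periodic function $s_\lambda(t)$ with mean $1$ and $0\le s_\lambda\le\lambda$. We require that $s_\lambda=\lambda$ on a periodic set $S_\lambda$ consisting of one interval of length $\lambda^{-3}/2$ in each period. Put
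$$
f_\lambda:=\lambda\,1_{\{|x_1|<1/\lambda\}}1_{S_\lambda}(t),\qquad f:=\sum_{j\ge2}jf_{2^j}.
$$
Since $\|f_\lambda\|_{L^p(Q_T)}\le C\lambda^{1-2/p}$, we have $f\in L^p(Q_T)$ for all $1\le p<2$.

Suppose that $u$ is as in the statement. Then $\pi:=\partial_tu$ and $\pi-\Delta u$ are nonnegative Radon measures, so $\Delta u$ is a Radon measure. Fix nonnegative $\varphi\in C_c^\infty(\Omega)$ and $\zeta\in C_c^\infty(0,T)$ with $\varphi(0)>0$ and $\zeta\not\equiv0$. The function $\bar u:=\int_0^Tu\zeta'\,\d t$ has a measure as its Laplacian, and hence belongs to $W^{1,1}_{loc}(\Omega)$.

Let $\chi\in C_c^\infty(-2,2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and write $\chi_\lambda:=\chi(\lambda x_1)$. We test the inequality for $u$ with
$$
\Phi:=\varphi\,\zeta\,\big(1+\chi_\lambda(s_\lambda-1)\big)\ge0 .
$$
Since $\Phi=\lambda\varphi\zeta$ wherever $f_\lambda\ne0$, there is $c>0$ such that, for large $j$,
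\begin{equation}\label{contra}
cj\le\iint f\Phi\le\int\Phi\,\d\pi-\iint u\,\Delta\Phi .
\end{equation}
We show that the right-hand side is bounded. First, $\lambda\chi_\lambda$ has a primitive in $x_1$ bounded by $4$. Hence
$$
\int\Phi\,\d\pi\le\int\varphi\zeta(1+\lambda\chi_\lambda)\,\d\pi=-\int_\Omega\bar u\varphi(1+\lambda\chi_\lambda)\,\d x\le C\|\bar u\varphi\|_{W^{1,1}(\Omega)} .
$$
Secondly, $s_\lambda-1=\sigma_\lambda'$ with $|\sigma_\lambda|\le\lambda^{-2}$, while $|\Delta(\varphi\chi_\lambda)|\le C\lambda^2$. So $\Psi:=\sigma_\lambda\Delta(\varphi\chi_\lambda)$ is bounded uniformly in $\lambda$, and
$$
\iint u\,\Delta\Phi=\iint u\zeta\Delta\varphi+\iint u\zeta\,\partial_t\Psi
=\iint u\zeta\Delta\varphi-\int\zeta\Psi\,\d\pi-\iint u\zeta'\Psi
$$
is bounded as well. This contradicts \eqref{contra} as $j\to\infty$.

(ii) Let $\varphi\ge0$ be smooth, supported in the unit ball and equal to $1$ near $0$. Let $\beta$ be smooth and nondecreasing, with $\beta(s)=0$ for $s\le1/2$ and $\beta(s)=s$ near $s=1$. For $t\le0$ put
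$$
W(x,t):=\varphi(x)\,\beta\Big(t+1+\frac{|x|^2}{2n}\Big).
$$
Then $\partial_tW\ge0$, $W=0$ for $t\le-1$, and $\partial_tW=\Delta W=1$ near the origin. For large $k_0$ define
$$
u:=\sum_{k\ge k_0}4^{-k}W\big(2^kx,4^k(t-T)\big),\qquad f:=\partial_tu-\Delta u .
$$
The supports of the terms of $f$ have bounded overlap, so $f\in L^\infty(Q_T)$. The series for $\partial_tu\ge0$ and $\Delta u$ converge in $L^2(Q_T)$, so $u$ is the strong solution with $u_0=0$. However, $\partial_tu\to\infty$ as $(x,t)\to(0,T)$.
\end{proof}

\section{Long-time behavior of solutions}\label{S:asp}

\begin{proof}[Proof of Theorem \ref{T:asp}]
Since $\GammaD\ne\emptyset$, the operator $A:V\to V'$ is invertible and $\|\nabla\cdot\|$ is an equivalent norm on $V$. We may assume that $f^*\ge0$.

Suppose first that $u_0\in D_2$ and $f\le f^*$. By \eqref{pw} and continuity, $Au(t)\le m:=(Au_0)\vee f^*$ in $V'$ for all $t$. Put $W(t):=A^{-1}m-u(t)$. Then $AW(t)\ge0$ in $V'$, and $W(s)\ge W(t)$ for $s<t$. Hence $\langle AW(t),W(s)-W(t)\rangle\ge0$, that is,
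$$
\|\nabla(W(s)-W(t))\|^2\le\|\nabla W(s)\|^2-\|\nabla W(t)\|^2 .
$$
So $\|\nabla W(t)\|$ is nonincreasing, and $W(t)$ satisfies the Cauchy criterion in $V$ as $t\to\infty$.

In the general case, approximate $u_0$ in $V$ by elements of $D_2$ and replace $f$ by $f_j:=f\wedge(f^*+j)$. By dominated convergence, $f-f_j\to0$ in $L^2(\Omega\times(0,\infty))$. By \eqref{stab}, the corresponding solutions converge to $u$ in $V$ uniformly on $[0,\infty)$. Each of them has a limit as $t\to\infty$, and therefore so does $u$.
\end{proof}

\end{document}
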